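\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathcal H^{n-1}}


\begin{document}

\title[Fixed Points of $\Gamma_p\Pi_p^\ast$ via Chord Reflections]{Fixed Points of the Operator $\Gamma_p\Pi_p^\ast$ via Chord Reflections: A Short Proof of the Lutwak--Yang--Zhang Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for $n\geq2$ and $1<p<\infty$, the origin-centered ellipsoids are exactly the convex bodies $K\in\mathcal K_o^n$ with
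\[
\Gamma_p\Pi_p^\ast K=cK
\]
for some $c>0$. This conjecture of Lutwak, Yang, and Zhang was proved by Lin and Xing for $n\geq3$ and $1<p<n$, and by Dai and Wang in general. Both proofs differentiate a volume along a deformation of $K$.

The proof given here uses no deformation. We evaluate one double integral over $\partial K\times\Pi_p^\ast K$ in both orders. One order gives zero, by the fundamental theorem of calculus. In the other, Young's inequality shows that the integral is positive unless reflecting the parallel chords of $\Pi_p^\ast K$ in their midpoints is a linear map.
\end{abstract}

\maketitle

\section{Introduction}

Projection bodies and centroid bodies are two of the basic constructions of affine convex geometry. Each comes with a sharp volume inequality whose extremal bodies are ellipsoids \cite{Gardner,Lutwak93,Schneider}, and the same is true of their $L_p$ versions \cite{LYZ00,CG}. One may ask whether the operators single out ellipsoids even when no extremality is assumed. This paper gives an elementary proof of one such characterization.

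We begin with the operators. Let $\mathcal K_o^n$ be the set of convex bodies in $\R^n$ with the origin in their interior, and let $p>1$. For $K,L\in\mathcal K_o^n$, the $L_p$-projection body $\Pi_pK$ and the $L_p$-centroid body $\Gamma_pL$ have the support functions
\begin{align}
h_{\Pi_pK}(x)^p&=\alpha\int_{\partial K}|\langle x,\nu(y)\rangle|^p\,h_K(\nu(y))^{1-p}\dH(y),\label{eq:Pi}\\
h_{\Gamma_pL}(\xi)^p&=\frac{\beta}{\vol_n(L)}\int_L|\langle x,\xi\rangle|^p\,\dif x.\label{eq:Gamma}
\end{align}
Here $\nu$ is the outer unit normal of $K$, so that \eqref{eq:Pi} is the usual integral against the surface area measure, written on $\partial K$. The positive constants $\alpha$ and $\beta$ depend only on $n$ and $p$, and their values play no role. The polar body of $\Pi_pK$ is denoted by $\Pi_p^\ast K$. Lutwak, Yang, and Zhang \cite[Section~7]{LYZ00} conjectured that only ellipsoids solve
\begin{equation}\label{eq:fixed}
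\Gamma_p\Pi_p^\ast K=cK,\qquad c>0.
\end{equation}

The question for $p=1$ goes back to Lutwak \cite{Lutwak93}, and Ivaki \cite{Ivaki} answered it locally. Milman, Shabelman, and Yehudayoff \cite{MSY} showed how to treat such equations by continuous Steiner symmetrization. As recounted in \cite{DW}, they settled the case $p=1$ and also the companion equation $\Pi_p^\ast\Gamma_pL=cL$; see Remark~\ref{rem:companion}. Equation \eqref{eq:fixed} was solved by Dai and Wang \cite{DW} for all $p>1$, and independently by Lin and Xing \cite{LX} for $n\geq3$ and $1<p<n$. We reprove the result in the full range.

\begin{thm}\label{thm:intro}
Let $n\geq2$, $1<p<\infty$, and $K\in\mathcal K_o^n$. Then $\Gamma_p\Pi_p^\ast K$ is a dilate of $K$ if and only if $K$ is an origin-centered ellipsoid.
\end{thm}

The strategy is to read \eqref{eq:fixed} as two conditions on a pair of bodies: $K$ is a dilate of $\Gamma_pL$, and $L=\Pi_p^\ast K$. Fix a direction $u$, and let $\tau_L:L\to L$ reflect each chord of $L$ parallel to $u$ in its midpoint. In Section~\ref{sec:prelim} we attach to $K$, $L$, and $u$ a double integral $I_u(K,L)$.

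Section~\ref{sec:centroid} uses only the first condition. A boundary point of $K$ is then a weighted integral of the position vector $x$ over $L$. Replacing $x$ by $\tau_Lx$ in this integral produces another point of the same chord of $K$. It follows that $I_u(K,L)\geq0$, with equality only if $\tau_L$ is linear. Section~\ref{sec:projection} uses only the second condition, and shows that $I_u(K,L)=0$. In Section~\ref{sec:fixed} we conclude that $\tau_L$ is linear for every $u$, which makes $L$, and hence $K$, an ellipsoid.

We close with the relation to earlier work. The proofs in \cite{DW,LX} both start from the $C^2_+$ regularity of centroid bodies, move $K$ along a shadow system $K_t$, and establish a formula for the derivative of $\vol_n(\Pi_p^\ast K_t)$. Dai and Wang combine this with an extension to $K_t$ of the Steiner inclusion of \cite{LYZ00}. Lin and Xing combine it with their $L_p$-Projection Rolodex, Ball's harmonic Pr\'ekopa--Leindler inequality, and the equality case of that inclusion. Frank, Li, and Yang \cite{FLY} also use continuous Steiner symmetrization, in a related rigidity theorem for the affine $p$-Laplace equation. The argument below needs no regularity theorem, variational formula, or symmetrization inequality.

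It does borrow ideas. The plan of playing a stationarity condition against a one-sided inequality in every direction is that of \cite{MSY}. Formally, $I_u(K,L)$ is a multiple of the first variation of $\vol_n(\Gamma_pL)$ along a parallel chord movement of $L$, the quantity whose convexity was proved by Campi and Gronchi \cite{CG}. This interpretation is not used in the proof. The volume-preserving map $\tau_L$ appears in the proof of the Orlicz centroid inequality \cite{LYZ10}. Writing the points of $\Gamma_pL$ as weighted integrals is standard duality, used in discrete form in \cite{PP}. The last step is the classical Bertrand--Brunn characterization of ellipsoids, whose short proof we include.

\section{Notation and Preliminaries}\label{sec:prelim}

This section fixes the notation and defines $I_u(K,L)$. The general facts on convex bodies that we use can be found in \cite{Schneider}. Throughout, $n\geq2$, $p>1$, and $q=p/(p-1)$. We put
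\[
\psi(t):=|t|^{p-1}\operatorname{sgn}t,
\]
so that $|t|^p$ has the continuous derivative $p\psi(t)$. Young's inequality reads
\begin{equation}\label{eq:Young}
s\,\psi(t)\leq\frac{|s|^p}{p}+\frac{|t|^p}{q}\qquad(s,t\in\R),
\end{equation}
with equality if and only if $s=t$.

\subsection{Convex bodies and the two operators}

Let $K\in\mathcal K_o^n$, with support function $h_K(\xi)=\max_{z\in K}\langle z,\xi\rangle$. A point $z$ belongs to $K$ if and only if $\langle z,\xi\rangle\leq1$ for all $\xi$ with $h_K(\xi)=1$. If $z\in\partial K$, then equality holds for at least one such $\xi$.

A point $y\in\partial K$ is \emph{regular} if $K$ has a unique outer unit normal $\nu(y)$ there. This is the case for $\mathcal H^{n-1}$-almost every $y$. For regular $y$ we set
\begin{equation}\label{eq:phi}
w_y:=\frac{\nu(y)}{h_K(\nu(y))},\qquad \varphi_y(x):=\psi(\langle x,w_y\rangle).
\end{equation}
Thus $h_K(w_y)=\langle y,w_y\rangle=1$.

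The right-hand sides of \eqref{eq:Pi} and \eqref{eq:Gamma} are $p$th powers of norms, and $\Pi_p^\ast K=\{h_{\Pi_pK}\leq1\}$. Both operators send origin-centered balls to origin-centered balls. They also obey the standard transformation rules \cite{LYZ00}
\begin{equation}\label{eq:cov}
\Gamma_p(AL)=A\,\Gamma_pL,\qquad \Pi_p^\ast(AK)=|\det A|^{-1/p}A\,\Pi_p^\ast K,\qquad A\in\mathrm{GL}(n).
\end{equation}
Hence each of them sends an origin-centered ellipsoid to a dilate of itself.

\subsection{Chord reflections}

Fix $u\in\sph$. A convex body $C$ can be written as
\[
C=\{z+su:\ z\in C',\ g(z)\leq s\leq f(z)\},
\]
where $C'$ is its orthogonal projection onto $u^\perp$, the function $f$ is concave, and $g$ is convex. A \emph{chord} of $C$ will always mean the segment of $C$ over a point $z\in C'$. For $x=z+su\in C$, define
\begin{equation}\label{eq:tau}
m_C(x):=\frac{f(z)+g(z)}{2},\qquad \tau_Cx:=x+2\bigl(m_C(x)-\langle x,u\rangle\bigr)u.
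\end{equation}
The dependence on $u$ is suppressed. The height $m_C$ of the chord midpoint is a bounded Borel function, constant on chords. The map $\tau_C$ reflects each chord in its midpoint, so it preserves Lebesgue measure on $C$ by Fubini's theorem. It maps $\inte C$ continuously onto itself. We call $\tau_C$ \emph{linear} if it agrees on $\inte C$ with a linear map of $\R^n$.

\begin{lem}\label{lem:cancel}
Every $K\in\mathcal K_o^n$ satisfies $\displaystyle\int_{\partial K}m_K(y)\langle\nu(y),u\rangle\dH(y)=0$.
\end{lem}

\begin{proof}
At regular points over the relative boundary of $K'$ we have $\langle\nu,u\rangle=0$. The part of $\partial K$ over the relative interior of $K'$ consists of the graphs of the locally Lipschitz functions $f$ and $g$. On these graphs $\langle\nu,u\rangle\dH$ equals $\dif z$ and $-\dif z$, respectively. Since $m_K$ has the same value at both points over $z$, the two contributions cancel.
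\end{proof}

\begin{dfn}
For $K,L\in\mathcal K_o^n$ and $u\in\sph$, let
\begin{equation}\label{eq:I}
I_u(K,L):=\int_{\partial K}\int_L m_L(x)\,\varphi_y(x)\,\langle\nu(y),u\rangle\,\dif x\dH(y),
\end{equation}
where $\nu$ and $\varphi_y$ refer to $K$.
\end{dfn}

The integrand is bounded and measurable, so the integrations may be performed in either order.

\section{A Chord Inequality for $L_p$-Centroid Bodies}\label{sec:centroid}

We first integrate over $L$. In this section $u\in\sph$ is fixed, $L\in\mathcal K_o^n$ is arbitrary, and $K$ is a dilate of $\Gamma_pL$. Thus there is a measure $\dif\lambda=\kappa\,\dif x$, with $\kappa>0$ constant, such that
\begin{equation}\label{eq:hK}
h_K(\xi)^p=\int_L|\langle x,\xi\rangle|^p\,\dif\lambda(x),\qquad\xi\in\R^n.
\end{equation}

Let $y\in\partial K$ be regular. By \eqref{eq:hK}, the function $h_K$ is differentiable away from the origin. The nonnegative function $h_K-\langle y,\cdot\rangle$ vanishes at $w_y$, so $y=\nabla h_K(w_y)$. Differentiating \eqref{eq:hK} at $w_y$, where $h_K=1$, therefore gives
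\begin{equation}\label{eq:y}
y=\int_Lx\,\varphi_y(x)\,\dif\lambda(x).
\end{equation}
The main idea is to insert the chord reflection of $L$ into this formula. Define
\begin{equation}\label{eq:ytilde}
\widetilde y:=\int_L(\tau_Lx)\,\varphi_y(x)\,\dif\lambda(x).
\end{equation}

\begin{lem}\label{lem:inside}
For every regular $y\in\partial K$, the point $\widetilde y$ belongs to $K$. If $\widetilde y\in\partial K$ and $\langle\nu(y),u\rangle\neq0$, then $\tau_L$ is linear.
\end{lem}

\begin{proof}
Let $h_K(\xi)=1$. Since $\tau_L$ preserves $\lambda$, Young's inequality \eqref{eq:Young} and \eqref{eq:hK} give
\begin{align*}
\langle\widetilde y,\xi\rangle
&=\int_L\langle\tau_Lx,\xi\rangle\,\psi(\langle x,w_y\rangle)\,\dif\lambda(x)\\
&\leq\frac1p\int_L|\langle\tau_Lx,\xi\rangle|^p\,\dif\lambda(x)+\frac1q\int_L|\langle x,w_y\rangle|^p\,\dif\lambda(x)
=\frac1p+\frac1q=1.
\end{align*}
Hence $\widetilde y\in K$.

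If $\widetilde y\in\partial K$, equality holds for some such $\xi$. The equality case of \eqref{eq:Young} then yields
\begin{equation}\label{eq:equality}
\langle\tau_Lx,\xi\rangle=\langle x,w_y\rangle
\end{equation}
for almost every $x\in L$, and by continuity for every $x\in\inte L$. Along a chord we have $\tau_L(x+su)=\tau_Lx-su$. So \eqref{eq:equality} implies $\langle u,\xi\rangle=-\langle u,w_y\rangle$, which is nonzero when $\langle\nu(y),u\rangle\neq0$. As $\tau_Lx-x$ is a multiple of $u$, we can now solve \eqref{eq:equality}:
\[
\tau_Lx=x+\frac{\langle x,w_y-\xi\rangle}{\langle u,\xi\rangle}\,u,\qquad x\in\inte L.\qedhere
\]
\end{proof}

\begin{pro}\label{pro:positive}
If $K$ is a dilate of $\Gamma_pL$, then $I_u(K,L)\geq0$. If equality holds, then $\tau_L$ is linear.
\end{pro}

\begin{proof}
For regular $y\in\partial K$, put $\mu(y):=\int_Lm_L\,\varphi_y\,\dif\lambda$. Substituting \eqref{eq:tau} into \eqref{eq:ytilde} and using \eqref{eq:y}, we get
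\[
\widetilde y=y+2\bigl(\mu(y)-\langle y,u\rangle\bigr)u.
\]
By Lemma~\ref{lem:inside}, then, $\widetilde y$ lies on the chord of $K$ through $y$. Comparison with the definition of $\tau_Ky$ shows that
\[
\widetilde y-\tau_Ky=2\bigl(\mu(y)-m_K(y)\bigr)u.
\]

If $\langle\nu(y),u\rangle>0$, then $y$ is the upper endpoint of its chord and $\tau_Ky$ is the lower endpoint, so $\mu(y)\geq m_K(y)$. If $\langle\nu(y),u\rangle<0$, then $\tau_Ky$ is the upper endpoint, so $\mu(y)\leq m_K(y)$. By \eqref{eq:I} and Lemma~\ref{lem:cancel},
\begin{align*}
\kappa\,I_u(K,L)
&=\int_{\partial K}\bigl(\mu(y)-m_K(y)\bigr)\langle\nu(y),u\rangle\dH(y)\\
&=\frac12\int_{\partial K}\|\widetilde y-\tau_Ky\|\,|\langle\nu(y),u\rangle|\dH(y)\geq0.
\end{align*}
The regular points with $\langle\nu(y),u\rangle\neq0$ form a set of positive measure. If $I_u(K,L)=0$, one of them satisfies $\widetilde y=\tau_Ky\in\partial K$, and Lemma~\ref{lem:inside} shows that $\tau_L$ is linear.
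\end{proof}

\section{A Chord Identity for Polar $L_p$-Projection Bodies}\label{sec:projection}

We now integrate over $\partial K$ first. Here $K\in\mathcal K_o^n$ is arbitrary.

\begin{pro}\label{pro:zero}
If $L=\Pi_p^\ast K$, then $I_u(K,L)=0$ for every $u\in\sph$.
\end{pro}

\begin{proof}
Let $H:=h_{\Pi_pK}^{\,p}$, so that $H=1$ on $\partial L$. By \eqref{eq:Pi} and \eqref{eq:phi}, the function $H$ is of class $C^1$, and its derivative in the direction $u$ is
\[
\partial_uH(x)=p\alpha\int_{\partial K}\varphi_y(x)\,\langle\nu(y),u\rangle\dH(y).
\]
Consequently,
\[
p\alpha\,I_u(K,L)=\int_Lm_L(x)\,\partial_uH(x)\,\dif x.
\]
On each chord of $L$ the factor $m_L$ is constant, and $\partial_uH$ integrates to zero because $H=1$ at both endpoints. By Fubini's theorem the integral vanishes.
\end{proof}

\section{Fixed Points of $\Gamma_p\Pi_p^\ast$}\label{sec:fixed}

For a solution of \eqref{eq:fixed}, the two propositions apply to the same pair of bodies. It remains to pass from linear chord reflections to ellipsoids.

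\subsection{From linear reflections to ellipsoids}

The following is the Bertrand--Brunn theorem in the form we need.

\begin{lem}\label{lem:Brunn}
Let $L\in\mathcal K_o^n$. If $\tau_L$ is linear for every $u\in\sph$, then $L$ is an origin-centered ellipsoid.
\end{lem}

\begin{proof}
Invertible linear maps preserve parallel segments and their midpoints, so they preserve both the hypothesis and the conclusion. We may therefore assume that the positive definite matrix $\int_Lxx^t\,\dif x$ is a multiple of the identity.

Fix $u$, and let $A$ be the linear map that agrees with $\tau_L$ on $\inte L$. Then $AL=L$, $Au=-u$, and $Ax-x\in\R u$ for all $x$. Since $\tau_L$ preserves measure,
\[
A\Bigl(\int_Lxx^t\,\dif x\Bigr)A^t=\int_Lxx^t\,\dif x,
\]
so $A$ is orthogonal. It thus maps $u^\perp$ to itself, and $Ax-x\in\R u$ forces it to fix $u^\perp$ pointwise. Hence $L$ is invariant under the orthogonal reflection in $u^\perp$, for every $u$. Any two points of equal Euclidean norm are exchanged by such a reflection, so $L$ is an origin-centered ball.
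\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Suppose that $\Gamma_p\Pi_p^\ast K=cK$, and put $L:=\Pi_p^\ast K$. For every $u\in\sph$, Proposition~\ref{pro:zero} gives $I_u(K,L)=0$. Since $K=c^{-1}\Gamma_pL$, Proposition~\ref{pro:positive} shows that $\tau_L$ is linear. By Lemma~\ref{lem:Brunn}, $L$ is an origin-centered ellipsoid, and by \eqref{eq:cov} so is $K=c^{-1}\Gamma_pL$.

Conversely, by \eqref{eq:cov} each of $\Pi_p^\ast$ and $\Gamma_p$ sends an origin-centered ellipsoid to a dilate of itself, and hence so does their composition.
\end{proof}

\begin{rem}\label{rem:companion}
The companion problem is equivalent to \eqref{eq:fixed}. If $\Pi_p^\ast\Gamma_pL=cL$, then $K=\Gamma_pL$ solves \eqref{eq:fixed}. If $K$ solves \eqref{eq:fixed}, then $L=\Pi_p^\ast K$ satisfies $\Pi_p^\ast\Gamma_pL=c^{1-n/p}L$. The argument above therefore also shows that $\Pi_p^\ast\Gamma_pL$ is a dilate of $L$ only when $L$ is an origin-centered ellipsoid.
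\end{rem}

\end{document}
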